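\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fF{{\mathfrak F}}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}\def\ft{{\mathfrak t}}
\def\CK{{\mathcal K}}\def\CO{{\mathcal O}}\def\CB{{\mathcal B}}
\def\CW{{\mathcal W}}\def\CT{{\mathcal T}}
\def\IZ{{\mathbb Z}}\def\IQ{{\mathbb Q}}\def\IR{{\mathbb R}}
\def\wri{{\rm wr}}\def\rot{{\rm rot}}

\title{The Writhe Formula for Spectral Networks of Any Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galakhov, Longhi and Moore conjectured that the spin content of BPS states in class $\mathcal S$ theories can be read off from the writhe of paths on the Seiberg--Witten curve. We prove their $\CK$-wall formula for punctured spectral curves of any rank and critical networks of any shape, for interfaces that end outside the critical network. The exponents are integers, are symmetric in the spin, and obey the motivic wall-crossing formula. For all other interfaces we find the exact jump, which contains an extra factor at each endpoint. An example shows that this factor is needed even for halo-saturated interfaces.
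\end{abstract}

\section{Introduction and summary}

Spectral networks compute the BPS indices of four-dimensional $\mathcal N=2$ theories of class $\mathcal S$ from the geometry of the Seiberg--Witten curve $\Sigma\to C$ \cite{GMN5}. Galakhov, Longhi and Moore \cite{GLM} proposed that they also compute spin. One weights each detour of a path $\wp$ on $C$ by $y$ to the power of its writhe. Their Conjecture~2 says that the resulting generating function jumps at a $\CK$-wall by a product of finite dilogarithms, whose exponents are the coefficients of the protected spin character (PSC). The conjecture was stated for ``halo-saturated'' interfaces, and was tested on the vectormultiplet and on the first orders of some herd networks. The jump of a generic interface was left as an open problem. Here we prove the formula, with a corrected condition on the interface, and we determine the jump of every interface.

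Several related results have appeared since. The writhe rule was extended to closed paths in \cite{Gab}, and the conjectured jump underlies the construction of wall-crossing invariants in \cite{Lon}. Neitzke and Yan built a quantum nonabelianization map for $\mathfrak{gl}(2)$ and verified its jump at hypermultiplet and vectormultiplet walls \cite{NY1}. For $\mathfrak{gl}(3)$ their map involves webs with loops, and its wall-crossing is listed as open in \cite{NY2}. The closest general result is due to Ekholm, Longhi, Park and Shende \cite{ELPS}. They define a skein trace in any rank by counting holomorphic curves of all genera, and show that it jumps by conjugation. They compute the conjugating element for a single embedded disk, and make the trace combinatorial for double covers. On the quiver side, an equation equivalent to the herd equation of \cite{GLM} was proved for Kronecker moduli of slope one in \cite{ACMR}. Without spin, the $\CK$-wall formula was proved in rank two in \cite{HM}. To our knowledge it was not known that the writhe rule, which uses only trees, gives a product of quantum dilogarithms at a general wall in higher rank.

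Our results hold in any rank and genus, for full regular punctures and for irregular ones. They are stated in section~\ref{sec:results}.
\begin{enumerate}
\item For interfaces ending outside the critical network, the jump is conjugation by a product of quantum dilogarithms. The exponents form integral Laurent polynomials $\Omega(\gamma;y)=\Omega(\gamma;y^{-1})$, independent of the interface (Theorem~\ref{thm:main}).
\item These polynomials obey the motivic Kontsevich--Soibelman formula, and they have the properties which characterize the PSC (Theorem~\ref{thm:psc}).
\item For an arbitrary interface the jump acquires one explicit factor at each endpoint (Theorem~\ref{thm:generic}). Halo saturation does not remove these factors (\S\ref{sec:example}).
\end{enumerate}

The proof does not classify critical networks. In section~\ref{sec:transport} we show that every $\CK$-wall acts by an automorphism of the noncommutative algebra of paths on $\Sigma$, and that these automorphisms satisfy a wall-crossing formula. Compatibility with the writhe is then membership in a Lie subalgebra. In section~\ref{sec:descent} we show that the inverse mass of the lightest charge violating this condition is a plurisubharmonic function of the spectral curve, and we deduce that it vanishes. Section~\ref{sec:applications} contains applications, including the off-diagonal herds. Two technical arguments are given in the appendices.

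We use the language of stability data in graded Lie algebras from \cite{KS1}. The idea that a BPS spectrum is fixed by its light states at the discriminant comes from split attractor flow \cite{Den,KS3}. Noncommutative abelianization for special networks was studied in \cite{GK,KR}.

\section{Spin characters from the writhe}\label{sec:results}

\subsection{Review of detours and their weights}

Let $\bar C$ be a compact Riemann surface, $P$ a nonempty finite set of punctures, and $C=\bar C\setminus P$. A collection $u=(\phi_1,\dots,\phi_K)$ of meromorphic $k$-differentials with poles in $P$, where $K\ge2$, defines a cover $\pi:\Sigma_u\to C$ by
\[
\chi_u(\lambda)=\lambda^K+\phi_1\lambda^{K-1}+\dots+\phi_K=0 .
\]
We call $u$ \emph{regular} if the discriminant has only simple zeros in $C$, and every difference $\lambda_i-\lambda_j$ has a pole of order at least one at every puncture. This covers generic vacua of theories with full punctures and generic masses, of $SU(K)$ super Yang--Mills theory, and of the $(A_{K-1},A_n)$ Argyres--Douglas theories.

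The charge lattice is $\Gamma=\ker\big(H_1(\Sigma,\IZ)\to H_1(C,\IZ)\big)$. For a charge or a path we put $Z=\int\lambda$, and call $|Z|$ its \emph{mass} and $\arg Z$ its \emph{phase}. A charge is \emph{pure flavor} if it has zero intersection with all of $H_1(\Sigma)$.

As in \cite[\S3.1]{GLM}, the \emph{path algebra} is spanned by regular homotopy classes of paths on $\Sigma$. The product is concatenation, and a contractible curl equals $-1$. Up to signs, ordinary homotopy classes form a basis. The formal parallel transport $\fF(\wp,\vartheta)$ is the sum of the lifts of $\wp$ and of their detours along the network of phase $\vartheta$. Infinite sums and limits are understood order by order in mass, and the endpoints of $\wp$ are generic. We also allow paths on $\Sigma$ to end at punctures, which for this purpose are replaced by boundary circles.

Choose a smooth nowhere vanishing $(1,0)$-form $\eta$ on $C$, of the form $z^n dz$ near each puncture. Then
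\begin{equation}
\varpi=\eta^K/\partial_\lambda\chi_u
\end{equation}
is a nowhere vanishing $(1,0)$-form on $\Sigma$. Let $\rot(\fa)$ be the winding number of $\varpi(\dot\fa)$ along a path $\fa$. Tangent directions at endpoints are turned to the direction $\varpi>0$ by arcs chosen once and for all.

For $x,x'\in\Sigma$, let $\CT(x,x')$ be the $\IZ[y^{\pm1}]$-module of framed oriented tangles in $\Sigma\times[0,1]$ with one open strand, running from $(x,0)$ to $(x',1)$, modulo the $\mathfrak{gl}(1)$ skein relations (see \cite{NY1}). These say that a crossing of sign $\pm1$ is $y^{\pm1}$ times its oriented smoothing, and that the unknot is $1$. The module is free, with one generator for each relative homology class. Define
\begin{equation}\label{eq:rho}
\rho(\fa)=(-y)^{\rot(\fa)}\,{\rm graph}(\fa)=y^{\wri(\fa)}(-y)^{\rot(\fa)}\,Y_\fa ,
\end{equation}
where $\wri$ is the writhe and $Y_\fa$ is the diagram with all crossings smoothed. A counterclockwise curl has $\wri=-1$ and $\rot=1$, so $\rho$ is well defined on the path algebra. Stacking of tangles gives $\rho(\fa\fb)=\rho(\fa)\rho(\fb)$. The generating function with spin is
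\[
F(\wp,\vartheta;y)=\rho\big(\fF(\wp,\vartheta)\big).
\]

This is the generating function of \cite[\S3.4]{GLM}, with two choices made definite. First, $\varpi$ selects a lift of each charge to the unit tangent bundle. On $\Gamma$ this lift does not depend on $\eta$. Second, small loops around the endpoints, the ``technical flavor charges'' of \cite{GLM}, are evaluated by their linking with the strand. This is the prescription used in the example of \cite[\S4.4]{GLM}.

At a puncture, an embedded multicurve of class $\gamma$ defines an element $Y_\gamma$. If $\fa$ runs between punctures, then
\begin{equation}\label{eq:torus}
Y_\gamma Y_{\gamma'}=y^{\langle\gamma,\gamma'\rangle}Y_{\gamma+\gamma'},\qquad
\rho(\fa)\,Y_\gamma=y^{2\langle\fa,\gamma\rangle}\,Y_\gamma\,\rho(\fa).
\end{equation}

\subsection{The vanilla formula}

Fix a regular $u$ and a critical phase $\vartheta_c$. We assume that the elements of $\Gamma$ with phase $\vartheta_c$ are the positive multiples of one charge $\gamma_c$, as happens at a generic vacuum, and that $\gamma_c$ is not pure flavor.

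We show in \S\ref{sec:K} that there is an automorphism $\CK$ of the path algebra with
\begin{equation}\label{eq:Kwall}
\fF(\wp,\vartheta_c^+)=\CK\,\fF(\wp,\vartheta_c^-)\qquad\text{for all }\wp .
\end{equation}
It acts by inserting closed soliton paths wherever a path crosses the lift to $\Sigma$ of the critical network $\CW_c$. We label the two sides so that a hypermultiplet with loop $\ell$ inserts $(1+\ell)^{\langle\fa,\ell\rangle}$ into a path $\fa$ crossing $\ell$ once.

Call $x\in\Sigma$ \emph{exterior} if it can be joined to a puncture without crossing the lift of $\CW_c$. We carry $Y_{\gamma_c}$ to $x$ along such a path. Recall the dilogarithms
\[
\Phi(\xi)=\prod_{s\ge1}(1+y^{2s-1}\xi)^{-1},\qquad
\Phi_n(\xi)=\prod_{s=1}^{|n|}\big(1+y^{-{\rm sgn}(n)(2s-1)}\xi\big).
\]

\begin{thm}\label{thm:main}
There are unique Laurent polynomials $\Omega(n\gamma_c;y)=\sum_m a_m(n\gamma_c)(-y)^m$ such that every path $\fa$ between punctures or exterior points satisfies
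\begin{equation}\label{eq:main}
\rho(\CK\fa)=\CO^{-1}\rho(\fa)\,\CO,\qquad
\CO=\prod_{n\ge1}\prod_{m\in\IZ}\Phi\big((-y)^mY_{n\gamma_c}\big)^{a_m(n\gamma_c)} .
\end{equation}
The $a_m$ are integers, and $a_m=a_{-m}$.
\end{thm}

Suppose that the lift $\wp^{(i)}$ has exterior endpoints, and put $r=\langle\wp^{(i)},\gamma_c\rangle$. Let $F_{\wp^{(i)}}$ be the part of $F$ with homology classes in $[\wp^{(i)}]+\IZ\gamma_c$. Then \eqref{eq:torus}--\eqref{eq:main} give
\begin{equation}\label{eq:GLM}
F_{\wp^{(i)}}(\vartheta_c^+)=F_{\wp^{(i)}}(\vartheta_c^-)\prod_{n\ge1}\prod_{m\in\IZ}
\Phi_{nr}\big((-y)^mY_{n\gamma_c}\big)^{{\rm sgn}(r)\,a_m(n\gamma_c)} ,
\end{equation}
which is the formula of \cite[Conjecture 2]{GLM}. Some path between punctures always has nonzero pairing with $\gamma_c$, and by \eqref{eq:main} any one such path determines all the $a_m$.

\begin{thm}\label{thm:psc}
(a) The polynomials $\Omega(\gamma;y)$ have the support property $\|\gamma\|\le c|Z_\gamma|$ and obey the motivic wall-crossing formula. That is, the phase-ordered product of the conjugations by $\CO$ over a convex sector does not change with $u$ while no occupied ray crosses the boundary of the sector.

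(b) Every regular curve is a limit of curves in a family $\CB'$ with unramified irregular punctures, defined in \S\ref{sec:family}, and each $\Omega(n\gamma_c;y)$ is unchanged in the limit. On $\CB'$, $\Omega$ is the only solution of the motivic wall-crossing formula with the support property whose light states at generic points of the discriminant are exactly the hypermultiplets on vanishing cycles.
\end{thm}

The physical PSC obeys the same wall-crossing formula \cite{GMN3}. By (a) and \cite{KS1}, it equals $\Omega$ on the whole Coulomb branch once it does so in one chamber. By (b), no chamber need be known if one grants two standard physical facts: a generic singularity has only the expected massless hypermultiplet, and heavy states decouple. These physical inputs serve only to interpret $\Omega$, and are not used in the proofs.

\subsection{Generic interfaces}

For any generic $x\in\Sigma$, choose a path $\fb$ from a puncture to $x$ and write
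\[
\rho(\CK\fb)=q_\fb\,\rho(\fb),\qquad q_\fb\in1+Y_{\gamma_c}\IZ[y^{\pm1}][[Y_{\gamma_c}]].
\]
Thus $q_\fb$ is the product of the writhe-weighted functions of the streets crossed by $\fb$.

\begin{thm}\label{thm:generic}
The element $A_x=\rho(\fb)^{-1}\,\CO\,q_\fb\,\rho(\fb)$ does not depend on $\fb$. For every interface $\wp$, the component of $F$ running from $x$ to $x'$ satisfies
\begin{equation}\label{eq:generic}
F_{xx'}(\wp,\vartheta_c^+;y)=A_x^{-1}\,F_{xx'}(\wp,\vartheta_c^-;y)\,A_{x'} .
\end{equation}
\end{thm}

The series $q_\fb$ is a product of factors $1-(-y)^mY_{n\gamma_c}$ with integer exponents, finitely many for each $n$. So every interface sees the full four-dimensional halo $\CO$, together with factors that depend only on its two surface defects. This is the structure of 4d and 2d particle contributions in the refined wall-crossing formula proposed in \cite{CGS}.

\section{Parallel transport across a $\CK$-wall}\label{sec:transport}

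In this section $u$ is any regular curve, and no genericity of phases is assumed unless stated.

\subsection{Short solitons}

The length element $g=\min_{i\ne j}|\lambda_i-\lambda_j|$ vanishes only at branch points, and it is complete because $u$ is regular. We use it to measure paths on $\Sigma$.

A \emph{soliton class} at $z\in C$ is a homotopy class $\fa$ of paths on $\Sigma$, with both ends over $z$, whose projection is null-homologous in $C$. It is \emph{diagonal} if its ends coincide. An off-diagonal class keeps its phase when $z$ moves along a trajectory of $\lambda_i-\lambda_j$, and we call \emph{forward} the direction in which its mass grows. A \emph{simpleton} is the class that runs from a point near a ramification point through it to the other sheet.

Let $l(\fa)$ be the infimum of the lengths of those representatives of $\fa$ which pass through a ramification point. Call $\fa$ \emph{short} if $l(\fa)\le2|Z_\fa|$. Short classes have three properties.
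\begin{itemize}
\item[(S1)] Simpletons are short. Shortness is preserved by moving forward, since $g\le|\lambda_i-\lambda_j|$. It is also preserved by concatenating classes of equal phase.
\item[(S2)] The pairs $(z,\fa)$ with $\fa$ short and of mass at most $L$ form a compact set, finite over each $z$. Indeed, there are finitely many ramification points, and closed balls in the universal cover of $\Sigma$ are compact. Since $g$ varies continuously with $u$ and has isolated zeros, $l$ is continuous in $(u,z)$, so limits of short classes are short. A short class of mass zero is trivial.
\item[(S3)] The charge of a diagonal short class satisfies $\|\gamma\|\le c|Z_\gamma|$, with $c$ locally uniform in $u$. To see this, represent a basis of $H^1(\Sigma,\IR)$ by closed forms which vanish near ramification points and are multiples of $d\arg z$ near punctures. These forms are bounded with respect to $g$.
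\end{itemize}

The off-diagonal short classes of phase $\vartheta$ and mass at most $L$ lie on the real analytic curve ${\rm Im}(e^{-i\vartheta}Z_\fa)=0$. By (S1) and (S2) they fill finitely many compact arcs. Their projections form a finite graph $G(u,\vartheta,L)\subset C$.

\subsection{Rigidity of flat transports}

Fix $u$, $\vartheta$ and a cutoff $L$. A \emph{transport} $T$ consists of a finite graph $G\subset C$, with the branch points among its vertices, and a finite sum $T_e=1+\sum c_\fa\fa$ with $c_\fa\in\IQ$ for each cooriented edge $e$. It defines $\fF(\wp)$ by inserting $T_e^{\pm1}$ into the lifts of $\wp$ at each crossing. We impose two conditions.
\begin{enumerate}
\item Each $\fa$ is a soliton class, continued along $e$, with phase $\vartheta$ and mass in $(0,L)$ on the interior of $e$. Its mass is also positive at the ends of $e$, except for a simpleton at its branch point.
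\item The monodromy around each vertex is trivial, up to classes of mass at least $L$ at that vertex.
\end{enumerate}
Edges may be subdivided freely. At mass zero, the second condition says that each branch point emits three simpletons with coefficient $1$ \cite[\S3.3.3]{GLM}.

A \emph{substitution} is an automorphism $\CK$ of the algebra of paths with endpoints off $\pi^{-1}(G)$ with the following properties. It fixes the paths that miss $\pi^{-1}(G)$, and it sends any $\fa$ to $\fa$ plus paths homologous to $\fa+\gamma$, with $\gamma\in\Gamma$ of phase $\vartheta$. We call these $\gamma$ its charges, and work modulo $|Z_\gamma|\ge L$. Let $\wp_e$ be a small transversal to $e$. Applying $\CK$ to each $\fF(\wp_e)$ and discarding terms of mass at least $L$ gives a new transport $\CK T$.

We need the following local fact, proved in appendix~\ref{app:vertex}.

\begin{lem}\label{lem:vertex}
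Let $w$ be a vertex and $0<\mu<L$. On the half-edges at $w$, change $T_e$ by a sum $\delta_e$ of terms of mass $\mu$ at $w$, each diagonal or directed forward out of $w$. The monodromy is unchanged below mass $\mu$, and at mass $\mu$ it changes by a linear expression $\partial\delta$.

(a) If $\partial\delta=0$, then the signed sum of the diagonal terms around each point of $\pi^{-1}(w)$ is zero.

(b) On forward terms $\partial$ is injective. Every off-diagonal class at $w$ of phase $\vartheta$ and mass $\mu$ is the image of an integer combination of its forward continuations.
\end{lem}

\begin{lem}\label{lem:rigid}
For any two transports $T,T'$ on $G$ there is a unique substitution with $\CK T=T'$. Its charges are sums of charges of diagonal terms of $T$ and $T'$. It has integer coefficients if $T$ and $T'$ do.
\end{lem}

\begin{proof}
Suppose $T\ne T'$, and let $\mu$ be the infimum of the masses of the terms of $T'-T$ over all points of $G$. The simpletons cancel, so $\mu>0$. At any point $w$, regarded as a vertex, the terms of mass $\mu$ are diagonal or forward, since a backward term would have smaller mass nearby. They satisfy $\partial\delta=0$. By Lemma~\ref{lem:vertex}(b), the value $\mu$ is therefore attained by a diagonal term.

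Let $D$ be the derivation that inserts the diagonal terms of mass $\mu$ into a path, with the sign of the crossing, at each intersection with $\pi^{-1}(G)$. By Lemma~\ref{lem:vertex}(a), $D\fa$ depends only on the class of $\fa$. The difference $T'-e^DT$ has no term of mass below $\mu$ and no diagonal term of mass $\mu$. By the previous paragraph its infimum exceeds $\mu$. We repeat this step. The successive values of $\mu$ are sums of the finitely many masses of diagonal terms of $T$ and $T'$, so the process ends.

For uniqueness, the $ii$ entry of $\CK T=T'$ reads
\begin{equation}\label{eq:recursion}
\CK\wp_e^{(i)}=\fF'(\wp_e)_{ii}-\CK\big(\fF(\wp_e)_{ii}-\wp_e^{(i)}\big).
\end{equation}
At a given mass, the right side involves $\CK$ only at smaller masses. The paths $\wp_e^{(i)}$, their inverses and the paths missing $\pi^{-1}(G)$ generate the algebra. Induction on mass now gives uniqueness and integrality.
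\end{proof}

Call $(u,\vartheta)$ \emph{noncritical} if no charge with $Z_\gamma\ne0$ has phase $\vartheta$. The next lemma is the construction of the network by increasing mass (cf.\ \cite{GMN5,Kuw,CN}), in the form we need.

\begin{lem}\label{lem:network}
If $(u,\vartheta)$ is noncritical, there is a unique transport without diagonal terms. Its coefficients are integers and its terms are short.
\end{lem}

\begin{proof}
Work on $G(u,\vartheta,L)$, with the ends of all its arcs as vertices. Start with the simpletons on the edges at the branch points. Take the least mass at which some vertex has nontrivial monodromy. By (S1) the defect consists of short classes, and they are off-diagonal because $\vartheta$ is noncritical. Cancel it by forward terms, using Lemma~\ref{lem:vertex}(b). These terms reach the next vertex with greater mass. By (S2) the process ends. Uniqueness follows from Lemma~\ref{lem:rigid}.
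\end{proof}

The soliton rules of \cite[\S3.3]{GLM} produce a transport without diagonal terms. So this transport is the spectral network, with its solitons classified by regular homotopy.

\subsection{The $\CK$-wall automorphism}\label{sec:K}

Nearby spectral curves are identified by moving the branch points. The following is proved in appendix~\ref{app:collapse}, by collapsing nearby networks onto one graph and applying Lemma~\ref{lem:rigid}.

\begin{prop}\label{prop:K}
For every regular $u$ and every $\vartheta$, the limits $\fF(\wp,\vartheta^\pm)$ exist and are related as in \eqref{eq:Kwall} by a substitution $\CK_{u,\vartheta}$ with integer coefficients. Its charges are sums of charges of diagonal short classes of phase $\vartheta$. Given $(u_0,\vartheta_0)$ and $L$, there is an interval $I$ about $\vartheta_0$ such that, for $u$ near $u_0$,
\begin{equation}\label{eq:WCF}
\CK_{u_0,\vartheta_0}\equiv\prod_{\vartheta\in I}\CK_{u,\vartheta}
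\end{equation}
modulo charges of mass at least $L$ at $u_0$. The product is ordered by phase, and every charge that contributes has phase $\vartheta_0$ at $u_0$.
\end{prop}

On an ordinary two-way street of type $ij$ the substitution is explicit. The two resolutions have transports $T^+=(1+\tau)(1+\nu)$ and $T^-=(1+\nu')(1+\tau')$, with $\tau,\tau'$ of type $ij$ and $\nu,\nu'$ of type $ji$. Compare the entries $T_{ii}$, and then the combinations $T_{jj}-T_{ji}T_{ii}^{-1}T_{ij}$. We find that $\CK$ inserts
\begin{equation}\label{eq:street}
1+\tau\nu\ \text{ on sheet }i,\qquad(1+\nu\tau)^{-1}\ \text{ on sheet }j .
\end{equation}
These are the street functions $\hat Q^{\pm1}$ of \cite[\S5.1]{GLM}.

We will also use \emph{locality}. At cutoff $L$, all of these constructions take place within distance $10L$ of the branch points. If this neighborhood lies in a disjoint union of open sets, we can carry them out separately in each component of the preimage of each set. By uniqueness, the results combine to give the network and the substitutions of $\Sigma$.

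\section{Descent to the quantum torus}\label{sec:descent}

\subsection{A large family of curves and its light states}\label{sec:family}

Put $M=K_{\bar C}(NP)$, with $N\ge2$ so large that the sections of each $M^k$, $k\ge1$, separate $2$-jets at any two points. Let
\[
\CB=\bigoplus_{k=1}^KH^0(\bar C,M^k).
\]
Each $u\in\CB$ defines a compact curve $\bar\Sigma_u$ in the total space of $M$. Let $\CB'\subset\CB$ be the set where the discriminant, a section of $M^{K(K-1)}$, has only simple zeros, none of them in $P$. It is Zariski open and dense, and its points are regular.

Call $u\in\CB'$ \emph{generic} if charges with equal phases are proportional. Generic points are dense. Otherwise, by Baire's theorem, the ratio of the periods of two non-proportional charges would be real, hence constant, on an open set. Some nonzero class in $H_1(\Sigma,\IR)$ would then have identically zero period. But the variations $\delta\lambda=-\delta\chi_u/\partial_\lambda\chi_u$ fill $H^0(\bar\Sigma,K_{\bar\Sigma}(N\pi^*P))$. This space contains all differentials with at most simple poles at the punctures, and their real parts span $H^1(\Sigma,\IR)$. This is a contradiction.

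Let $\CB''\supset\CB'$ be the set of $u$ such that
\begin{itemize}
\item $\bar\Sigma_u$ is smooth except for at most one node, whose branches are transverse to the fiber;
\item the discriminant has at most a simple zero at each puncture.
\end{itemize}
A singularity at a given point of the surface $M$ imposes three conditions, so singular curves occur in codimension one. By the choice of $N$, a second singularity, a degenerate Hessian, or the vanishing of $\partial_\lambda^2\chi_u$ at the singularity costs at least one more. A double zero of the discriminant at a puncture has codimension two. Hence $\CB\setminus\CB''$ lies in an algebraic set of codimension at least two.

\begin{lem}\label{lem:light}
Let $u_0\in\CB''$. There is an $L>0$ such that, for $u\in\CB'$ near $u_0$ and modulo mass $L$, the following holds. If $\bar\Sigma_{u_0}$ is smooth, every $\CK_{u,\vartheta}$ is trivial. If it has a node, the only nontrivial ones are at the phases of the two orientations $\delta$ of the vanishing cycle, and for $\fa$ running between punctures they satisfy
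\begin{equation}\label{eq:hyper}
\rho(\CK\fa)=\Phi(Y_\delta)^{-1}\rho(\fa)\,\Phi(Y_\delta).
\end{equation}
\end{lem}

\begin{proof}
Fix small disjoint disks about the zeros of the discriminant of $u_0$ in $C$. For $u$ near $u_0$, the distance from a branch point in such a disk to its boundary is bounded below. A zero at a puncture $z=0$ moves to a branch point $z=b$, and for it we take the disk $|z-b|<|b|/2$. There $g\ge c|z-b|^{1/2}|z|^{-N}|dz|$. So the distance to the boundary is at least $c'|b|^{3/2-N}$, which is also bounded below.

For small $L$, locality reduces the problem to the components of the preimages of these disks. Each component is a disk, except for one annulus at the node. A disk carries no charges, so it contributes nothing.

The annulus consists of two sheets, and $(\lambda_1-\lambda_2)^2$ is a holomorphic quadratic differential on a disk with two nearby simple zeros. Geodesics in such a disk are unique \cite[\S14]{Str}. So there is exactly one saddle connection, and it joins the two zeros. Its lift is a simple loop $\ell$ of class $\delta$, and by \eqref{eq:street} $\CK$ inserts $(1+\ell)^{\pm1}$. In coordinates where the curve is $st={\rm const}$, the form $\varpi$ is a nonvanishing function on a ball times $ds/s$. Hence $\rot(\ell)=0$.

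Represent $Y_\delta$ by the curve $\ell$, and cut $\fa$ into embedded pieces which cross $\ell$ at most once. For a piece missing $\ell$, \eqref{eq:hyper} is clear. For a piece $\fa$ with $n=\langle\fa,\ell\rangle=\pm1$, inserting $\ell$ gives the oriented smoothing of $\fa\cup\ell$, whose image under $\rho$ is $y^{-n}\rho(\fa)Y_\delta$. Therefore $\rho(\CK\fa)=\rho(\fa)(1+y^{-n}Y_\delta)^n$. This is \eqref{eq:hyper}, because $\Phi(\xi)/\Phi(y^{-2n}\xi)=(1+y^{-n}\xi)^n$.
\end{proof}

\subsection{A maximum principle}

Let $\fg=\bigoplus_\gamma\fg_\gamma$ be a local system of $\Gamma$-graded Lie algebras over $\IQ$ on $\CB'$. A \emph{wall-crossing family} is a collection $D_\gamma(u)\in\fg_\gamma$, $\gamma\ne0$, with two properties. The charges with $D_\gamma(u)\ne0$ satisfy $\|\gamma\|\le c|Z_\gamma(u)|$, locally uniformly in $u$. And the elements
\[
\exp\sum_{\arg Z_\gamma(u)=\vartheta}D_\gamma(u)
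\]
satisfy \eqref{eq:WCF}. This is the notion of a continuous family of stability data from \cite{KS1}.

\begin{lem}\label{lem:max}
Let $D$ be a wall-crossing family, and let $\fh\subset\fg$ be a local system of graded subalgebras. Suppose that each $u_0\in\CB''$ has a neighborhood and an $L>0$ such that $D_\gamma(u)\in\fh$ there whenever $|Z_\gamma(u)|<L$. Then $D_\gamma(u)\in\fh$ for all $\gamma$ and all $u\in\CB'$.
\end{lem}

\begin{proof}
Define
\[
f(u)=\max\big\{|Z_\gamma(u)|^{-1}:\ D_\gamma(u)\notin\fh\big\},
\]
with $f(u)=0$ if there is no such $\gamma$. Fix $u_1\in\CB'$ and a mass cutoff. Near $u_1$, only finitely many charges occur below the cutoff. By \eqref{eq:WCF} and the Baker--Campbell--Hausdorff formula, for each of them $D_\gamma(u)-D_\gamma(u_1)$ is a Lie polynomial in elements $D_{\gamma'}(u_1)$ with $|Z_{\gamma'}(u_1)|<|Z_\gamma(u_1)|$.

If $f(u_1)=0$, it follows that $f(u)\to0$ as $u\to u_1$. If $f(u_1)>0$, it follows that $D_\gamma(u)\equiv D_\gamma(u_1)$ modulo $\fh$ whenever $|Z_\gamma(u_1)|\le1/f(u_1)$. In that case, near $u_1$,
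\[
f(u)=\max_{\gamma\in S}|1/Z_\gamma(u)|,
\]
where $S$ is the finite set of charges attaining the maximum at $u_1$. The periods are holomorphic, so $f$ is continuous and plurisubharmonic on $\CB'$.

By hypothesis $f$ is bounded near each point of $\CB''$. A plurisubharmonic function extends across a proper analytic subset near which it is locally bounded above, and across any analytic subset of codimension at least two \cite{GR}. So $f$ extends to a plurisubharmonic function on $\CB$. In particular it is bounded above near $u=0$.

Now rescale $\phi_k\mapsto s^k\phi_k$ with $s>0$. This multiplies all periods by $s$ and preserves their phases, so by \eqref{eq:WCF} it preserves each $D_\gamma$. Hence $f(s\cdot u)=f(u)/s$. Letting $s\to0$ gives $f(u)=0$.
\end{proof}

\subsection{Quantum dilogarithms}\label{sec:dilogs}

We now prove \eqref{eq:main} at generic points of $\CB'$, for paths between punctures. Pure flavor charges are allowed in this subsection. Put $v=-y$.

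\paragraph{The jump is a conjugation.}
Let $\fg_\gamma$ consist of the derivations of degree $\gamma$ of the rational algebra of paths between punctures which kill the paths along the boundary circles. Write $\log\CK_{u,\vartheta}=\sum D_\gamma(u)$. By Proposition~\ref{prop:K} and (S3), this is a wall-crossing family. Let $\fh_\gamma$ consist of those $D\in\fg_\gamma$ for which some $X\in\IQ(v)$ satisfies
\begin{equation}\label{eq:inner}
\rho(D\fa)=[XY_\gamma,\rho(\fa)]\qquad\text{for all }\fa .
\end{equation}
If $D$ and $D'$ satisfy \eqref{eq:inner}, then $\rho(DD'\fa)=[XY_\gamma,[X'Y_{\gamma'},\rho(\fa)]]$. So $\fh$ is a subalgebra. It is a local system because $\varpi$ varies continuously with $u$. Lemmas~\ref{lem:light} and~\ref{lem:max} show that every $D_\gamma(u)$ lies in $\fh$. Let $X_\gamma(u)$ be the corresponding coefficient.

Let $n$ be the divisibility of $\gamma\ne0$. By Poincar\'e--Lefschetz duality, the numbers $\langle\fa,\gamma\rangle$ generate $n\IZ$. The left side of \eqref{eq:inner} has Laurent polynomial coefficients. So by \eqref{eq:torus}, $X$ is unique and
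\begin{equation}\label{eq:poles}
(v^n-v^{-n})X\in\IQ[v^{\pm1}].
\end{equation}
The elements $XY_\gamma$ obeying \eqref{eq:poles} span a Lie algebra $\ft$, because $\langle\gamma,\gamma'\rangle$ is divisible by the divisibilities of both charges. The map $D\mapsto XY_\gamma$ preserves brackets, so $X_\gamma Y_\gamma$ is a wall-crossing family in $\ft$.

Define rational functions $a_\gamma(v)$ recursively by
\begin{equation}\label{eq:multicover}
X_\gamma=\sum_{k|\gamma}\frac{a_{\gamma/k}(v^k)}{k\,(v^k-v^{-k})}.
\end{equation}
Since $\log\Phi(\xi)=-\sum_k\xi^k/\big(k(v^k-v^{-k})\big)$, formula \eqref{eq:main} will follow, with $\CO^{-1}=\exp\sum X_\gamma Y_\gamma$, once we show that $a_\gamma(v)=\sum_ma_m(\gamma)v^m$ is a Laurent polynomial. For the light states of Lemma~\ref{lem:light} we have
\begin{equation}\label{eq:lightX}
X_{k\delta}=\frac1{k\,(v^k-v^{-k})}.
\end{equation}

\paragraph{Symmetry.}
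The map $X(v)Y_\gamma\mapsto-X(v^{-1})Y_\gamma$ is an automorphism of $\ft$ which fixes \eqref{eq:lightX}. Apply Lemma~\ref{lem:max} to its fixed subalgebra. By \eqref{eq:multicover} we get $a_\gamma(v)=a_\gamma(v^{-1})$.

\paragraph{Absence of poles.}
Wall-crossing is known to preserve factorization into quantum dilogarithms \cite[\S6]{KS2}. We give a direct argument suited to Lemma~\ref{lem:max}.

Let $\zeta^2$ be a primitive $d$-th root of unity, and put $\epsilon=\zeta^d=\pm1$. Consider the complex Lie algebra with basis $e_\alpha$, $\alpha\in\Gamma$, and bracket
\[
[e_\alpha,e_\beta]=\epsilon(-\epsilon)^kk\,e_{\alpha+\beta},\qquad k=\langle\alpha,\beta\rangle .
\]
Define a map from $\ft$ to this algebra by
\[
R_\zeta(XY_\gamma)=d\,\lim_{v\to\zeta}\big((v^d-v^{-d})X\big)\,e_{\gamma/d}
\]
if $d|\gamma$, and by zero otherwise.

This map preserves brackets. If $d$ divides exactly one of two charges, it does not divide their sum. If it divides neither, then neither coefficient has a pole at $\zeta$. For charges $d\alpha$ and $d\beta$, put $w=v^d$. The structure constant is then
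\[
\frac{(-1)^{dk}}d\lim_{w\to\epsilon}\frac{w^{dk}-w^{-dk}}{w-w^{-1}}=\epsilon(-\epsilon)^{dk}k .
\]
Here $(-\epsilon)^d=-\epsilon$, because $\epsilon=-1$ when $d$ is even. The case $d=1$ gives a second homomorphism $R_\epsilon$ to the same algebra.

The pairs $(X_\gamma Y_\gamma,X_{\gamma/d}Y_{\gamma/d})$ form a wall-crossing family in $\ft\oplus\ft$, where the degrees of the second summand are multiplied by $d$. Consider the subalgebra on which $R_\zeta$ of the first entry equals $R_\epsilon$ of the second. By \eqref{eq:lightX} it contains the light states. So Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:frob}
R_\zeta(X_\gamma Y_\gamma)=R_\epsilon(X_{\gamma/d}Y_{\gamma/d})\qquad\text{whenever }d|\gamma .
\end{equation}

Suppose by induction that $a_{\gamma/k}$ is a Laurent polynomial for all $k>1$. By \eqref{eq:poles} and \eqref{eq:multicover}, the poles of $a_\gamma$ in $\mathbb C^*$ are at most simple, and lie at points $\zeta$ as above with $d>1$ and $d|\gamma$. Apply $R_\zeta$ to \eqref{eq:multicover}. The terms with $d|k$ contribute exactly the right side of \eqref{eq:frob}, and the other terms with $k>1$ contribute zero. So the term $k=1$ also contributes zero, and $a_\gamma$ is regular at $\zeta$. Hence $a_\gamma\in\IQ[v^{\pm1}]$.

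\paragraph{Integer coefficients.}
Let $u$ be generic. Then $\CO$ is a series in $\xi=Y_{\gamma_0}$ for a primitive charge $\gamma_0$. Choose $\fa$ with $r=\langle\fa,\gamma_0\rangle>0$. Since $\CK$ has integer coefficients, the series
\[
\frac{\CO(\xi)}{\CO(v^{-2r}\xi)}=\exp\sum_{n,k\ge1}\frac{c_n(v^k)}k\,\xi^{nk},\qquad
c_n(v)=a_{n\gamma_0}(v)\,\frac{1-v^{-2rn}}{v^{-1}-v},
\]
lies in $1+\xi\,\IZ[v^{\pm1}][[\xi]]$. Any such series is a product of factors $1-v^m\xi^n$ with unique integer exponents, so $c_n\in\IZ[v^{\pm1}]$. The factor multiplying $a_{n\gamma_0}$ is a monic polynomial times a unit. Therefore $a_{n\gamma_0}\in\IZ[v^{\pm1}]$.

\paragraph{Uniqueness on $\CB'$.}
Another solution as in Theorem~\ref{thm:psc}(b) gives, through \eqref{eq:multicover}, a second wall-crossing family in $\ft$ with the same light states. Lemma~\ref{lem:max}, applied to the diagonal in $\ft\oplus\ft$, shows that the two families coincide.

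\subsection{Decoupling}

Let $u_0$, $\vartheta_c$ and $\gamma_c$ be as in Theorem~\ref{thm:main}. Take $N$ so large that $u_0\in\CB$, and fix $L$. Remove small disks about the punctures to obtain a compact surface $C_1$ containing the $20L$-neighborhood of the branch points. Every path between punctures of $\Sigma_{u_0}$ is represented by a path in $\Sigma_1=\pi^{-1}(C_1)$ with ends on the boundary.

Take a generic $u\in\CB'$ near $u_0$. The curves converge over compact subsets of $C$, and the metric of $u_0$ is complete. So $\Sigma_u$ contains a copy of $\Sigma_1$, and its additional branch points are as far from $C_1$ as we like. By locality,
\[
\CK_{u,\vartheta}\equiv\CK^{\rm in}_{u,\vartheta}\,\CK^{\rm out}_{u,\vartheta}
\]
modulo mass $L$, where the first factor is built inside $\Sigma_1$ and the second outside it. Apply \eqref{eq:WCF} inside $\Sigma_1$. All the charges that occur are multiples of $\gamma_c$, so
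\[
\CK_{u_0,\vartheta_c}\equiv\CK^{\rm in}_{u,\vartheta},\qquad\vartheta=\arg Z_{\gamma_c}(u).
\]

Because $u$ is generic, a charge of $\CK^{\rm out}_{u,\vartheta}$ would be proportional to $\gamma_c$. It would also have zero pairing with $H_1(\Sigma_1)$. Since $\gamma_c$ is not pure flavor, there is no such charge, and $\CK^{\rm out}_{u,\vartheta}\equiv1$.

Now extend a path ending on $\partial\Sigma_1$ to the punctures of $\Sigma_u$, using arcs outside $\Sigma_1$. These arcs are fixed by $\CK_{u,\vartheta}$, and they miss a representative of $\gamma_c$. So \S\ref{sec:dilogs} gives \eqref{eq:main} for $u_0$ modulo mass $L$, with the exponents of $u$. A path with nonzero pairing with $\gamma_c$ determines the exponents, so they do not depend on $u$ or $L$. This proves Theorem~\ref{thm:main} for paths between punctures, and it completes the proof of Theorem~\ref{thm:psc}(b).

Next let $\fa$ run from $x$ to $x'$, and let $\fb$, $\fb'$ run from punctures to $x$, $x'$. Applying \eqref{eq:main} to $\fb\fa\fb'^{-1}$ gives
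\begin{equation}\label{eq:A}
\rho(\CK\fa)=A_x^{-1}\rho(\fa)A_{x'},\qquad A_x=\rho(\fb)^{-1}\CO\,\rho(\CK\fb).
\end{equation}
Taking $\fa$ constant shows that $A_x$ is independent of $\fb$. With \eqref{eq:Kwall}, this proves Theorem~\ref{thm:generic}. For exterior $x$ we can choose $\fb$ with $\CK\fb=\fb$, which completes the proof of Theorem~\ref{thm:main}.

Finally, suppose that $\gamma_c$ is pure flavor. Formula \eqref{eq:A} on $\Sigma_u$ shows that $\CK$ acts on $\rho$ of a closed path in $\Sigma_1$ by conjugation with a series in charges proportional to $\gamma_c$. This action is trivial. Applying $\rho$ to \eqref{eq:WCF}, on closed paths based at a puncture, therefore gives the motivic wall-crossing formula. Together with (S3), this proves Theorem~\ref{thm:psc}(a).

\section{Applications and examples}\label{sec:applications}

\subsection{Hypermultiplets and $SU(3)$ SYM}

Suppose that $\CK$ inserts $(1+\ell)^{\pm1}$ along a single simple loop $\ell$. The computation in Lemma~\ref{lem:light} gives $\Omega=(-y)^{\rot(\ell)}$, and the symmetry in Theorem~\ref{thm:main} forces $\Omega=1$. So the writhe gives the PSC in any chamber where all the walls are of this kind.

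The strong coupling chamber of $SU(3)$ SYM is such a chamber \cite{GMN5,WWC}. By Theorem~\ref{thm:psc}(a), the writhe then reproduces the spin content given by motivic wall-crossing at every generic vacuum of this theory and for every charge. This includes all the wild chambers of \cite{WWC}.

\subsection{Herds of arbitrary slope}

Consider a wall of marginal stability for two hypermultiplets $\gamma_1,\gamma_2$ with $\langle\gamma_1,\gamma_2\rangle=p>0$. Suppose that, on the side where they do not bind, they are the only states whose phases align on the wall. On the other side, the motivic wall-crossing formula gives the Donaldson--Thomas invariants of the $p$-Kronecker quiver \cite{KS1}.

Let $\mathcal M^p_{m,n}$ be the moduli space of semistable representations of dimension $(m,n)$. By \cite{MR}, the invariant is the centered intersection Poincar\'e polynomial of $\mathcal M^p_{m,n}$ if stable representations exist, and is zero otherwise. In the first case, Theorem~\ref{thm:psc}(a) shows that the exponents computed from the writhe are
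\begin{equation}
\Omega(m\gamma_1+n\gamma_2;y)=\sum_k\dim IH^k(\mathcal M^p_{m,n})\;y^{k-\dim\mathcal M^p_{m,n}} ,
\end{equation}
whether or not $m$ and $n$ are coprime. For the herds which arise at such walls, this proves the network--quiver correspondence expected in \cite[App.~D]{GLM} and used without spin in \cite{Mai}. The equation of \cite{ACMR} covers the case $m=n$.

\subsection{A halo-saturated interface that misreads the spin}\label{sec:example}

Take the $SU(2)$ $\mathcal N=2^*$ theory, with a generic mass that is small compared to the Coulomb parameter. Then $C$ is a punctured torus, and the metric $g$ is nearly flat away from the puncture. At the phase of the $A$-cycle there is a ring domain bounded by two closed saddles. This is the vectormultiplet network of \cite[\S4.1]{GLM}, and the computation there gives
\[
\CO=\Phi(-yY_{\gamma_c})^{-1}\,\Phi(-y^{-1}Y_{\gamma_c})^{-1}.
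\]
Let $\fb$ run from a puncture to a point $x$ over the ring, crossing one saddle with positive sign. By \cite[\S4.4]{GLM}, we have $\rho(\CK\fb)=\rho(\fb)(1-y^{-2}Y)^{-1}$, where $Y$ is represented by the lift of that saddle. Moving $Y$ to the left gives $q_\fb=(1-Y_{\gamma_c})^{-1}$. Since $\Phi(-y^{-1}\xi)^{-1}=(1-\xi)\Phi(-y\xi)^{-1}$, we obtain
\begin{equation}
A_x=\Phi(-y\xi)^{-2},\qquad\xi=\rho(\fb)^{-1}Y_{\gamma_c}\,\rho(\fb).
\end{equation}

Let $\wp$ be a closed geodesic along the $B$-cycle, cut open inside the ring. Each lift crosses each of the two saddles once, with the same sign, so $\wp$ is halo-saturated in the sense of \cite{GLM}. Choose the sheet $i$ so that ${\rm Re}\,e^{-i\vartheta_c}(\lambda_j-\lambda_i)\ge0$ along $\wp$. Every detour then increases ${\rm Re}\,e^{-i\vartheta_c}Z$, so the direct lift is not cancelled and $F_{\wp^{(i)}}(\vartheta_c^-)\ne0$.

With $r=\langle\wp^{(i)},\gamma_c\rangle=\pm1$, Theorem~\ref{thm:generic} gives the jump factor
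\[
\Phi_r(-y\xi)^{-2r}\qquad\text{instead of}\qquad\Phi_r(-y\xi)^{-r}\,\Phi_r(-y^{-1}\xi)^{-r}.
\]
The first has a repeated linear factor and the second has two distinct ones, so no rescaling of $\xi$ makes them agree. Read through \eqref{eq:GLM}, this interface would assign the same spin to both states of the doublet. With the weights \eqref{eq:rho}, the condition on endpoints in Theorem~\ref{thm:main} therefore cannot be replaced by halo saturation.

\section{Further remarks}

The proof is global on the space of curves, and one should not expect a proof web by web. Indeed, \cite[App.~E]{GLM} shows that the factorization fails for the $3$-herd when homologous webs are given independent variables.

Some questions are not addressed here. We do not derive Conjecture~1 of \cite{GLM}, which concerns the Hilbert space of framed states; we prove the wall-crossing behavior that it was meant to produce. We do not prove that $\Omega$ has nonnegative coefficients as an $SU(2)$ character. Finally, the argument needs at least one puncture and a complete metric $g$. So it does not cover closed $C$, or punctures at which some $\lambda_i-\lambda_j$ has a pole of order less than one.

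\appendix

\section{Linear algebra at a vertex}\label{app:vertex}

We prove Lemma~\ref{lem:vertex}. At mass $\mu$, the change in monodromy is linear in $\delta$, and involves only the mass zero part of the other factors.

If $w$ is not a branch point, this part is trivial and $\partial\delta=\sum_e\pm\delta_e$. The diagonal entries give (a). An off-diagonal class has exactly one forward direction, which gives (b).

Let $w$ be a branch point, and use a coordinate $t$ at the ramification point, with $z=t^2$. Classes with both ends on unramified sheets are treated as before. On the two ramified sheets, the simpletons define a flat rank two bundle over a disk. In this bundle, the basis vector attached to the point $t$ is a flat section, except across three rays of the $t$-plane which meet at angles $2\pi/3$. The three sectors thus give flat sections $s_1,s_2,s_3$. Any two of them form an integral basis, since they are attached to $t$ and $-t$ for some $t$.

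\paragraph{One end at $t=0$.}
Here $Z=Z_0+ct^2+\dots$ with $c\ne0$. So the class has two forward continuations, along opposite directions in the $t$-plane. These directions cannot lie in the same closed sector. Hence $\partial$ sends the two continuations, up to sign, to the class times two different sections $s_k$. This proves (b) for these classes. The same argument in the dual bundle treats the opposite orientation.

\paragraph{Both ends at $t=0$.}
Near $w$, such a class is either diagonal, or is a loop composed with a simpleton. In the second case it is forward exactly along the three simpleton edges, in the direction of the simpleton. Let $S_e$ be the mass zero part of $T_e$, and let $h_e$ be the mass zero transport to a base point. Then
\[
\partial\delta=\sum_e\pm\,h_e\,\delta_eS_e^{-1}\,h_e^{-1},
\]
where $h_e$ and $S_e$ are integer $2\times2$ matrices and the entries of $\delta_e$ are combinations of loops at $t=0$. On each edge, $\delta_e$ and the unipotent matrix $S_e$ are triangular of the same type. So the trace of $\partial\delta$ is the signed sum of the diagonal terms on both sheets, which gives (a). The three forward terms give nilpotent matrices with images spanned by $s_1$, $s_2$ and $s_3$. These are linearly independent, which gives the injectivity in (b). \qed

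\section{Collapsing nearby networks}\label{app:collapse}

We prove Proposition~\ref{prop:K}. Write $p=(u,\vartheta)$, and fix $p_0$ and $L$. Let $G=G(p_0,3L)$. Include among its vertices the ends of all its arcs, and all points where one of its classes has mass $L$. Thicken $G$ to a ribbon $U$, made of disks about the vertices and strips along the edges. Take $U$ so thin, and $p$ so close to $p_0$, that the masses of the short classes of $p_0$ below $3L$ change by less than $L/2$ over a disk or across a strip.

\paragraph{Collapse.}
Let $p$ be noncritical, and take its network at cutoff $2L$. By (S2), if $p$ is close enough to $p_0$, this network lies in $U$. Moreover, in each disk or strip it carries only continuations of short classes of $p_0$ which live at that vertex or along that edge.

Choose a transversal $\wp_e$ across each strip. In $\fF_p(\wp_e)$, discard the terms whose mass at $p_0$ is at least $L$, and let $T_e(p)$ be the resulting insertion. The network fails to be flat only by terms of mass at least $2L$ at $p$, and these are among the discarded terms. So $T_e(p)$ does not depend on the transversal, and the monodromy around each disk is trivial modulo mass $L$. Thus $T(p)$ is a transport for $p_0$. It has integer coefficients, and its terms are short by (S1).

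By Lemma~\ref{lem:rigid}, any two of the $T(p)$ are related by a unique substitution. This substitution is trivial if $p_0$ has no diagonal short class of phase $\vartheta_0$ and mass below $L$.

\paragraph{Chambers.}
Apply the same construction at any $p_1$ near $p_0$, with cutoff $2L$. It shows that for noncritical $p,p'$ near $p_1$, the transports $\fF_p(\wp_e)$ and $\fF_{p'}(\wp_e)$ are related, up to discarded terms, by a substitution for $p_1$. By \eqref{eq:recursion}, this substitution makes insertions only over $G(p_1,2L)\subset U$. By (S2), its charges are sums of charges from a fixed finite set $S$, all of which have phase $\vartheta_0$ at $u_0$. It is trivial unless $p_1$ lies on one of the hypersurfaces
\[
\vartheta=\arg Z_\gamma(u),\qquad\gamma\in S .
\]
Hence $T(p)$ is constant on each chamber cut out by these hypersurfaces.

The points lying on the $-$ side of all the hypersurfaces form one chamber, and so do those on the $+$ side. Let $T^\pm$ be the corresponding transports. They give the limits $\fF(\wp,\vartheta_0^\pm)$ at cutoff $L$. Define $\CK_{p_0}$ by $\CK_{p_0}T^-=T^+$. By uniqueness this definition is compatible with raising $L$, and it gives \eqref{eq:Kwall}.

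\paragraph{Wall-crossing.}
Fix $u$ near $u_0$, and move $\vartheta$ from the first of these chambers to the second. At each hypersurface the transports $\fF(\wp_e)$ change by $\CK_{u,\vartheta}$. So the ordered product of these automorphisms sends $T^-$ to $T^+$. It fixes all paths that avoid $\pi^{-1}(U)$, and its charges have phase $\vartheta_0$ at $u_0$. It is therefore a substitution for $p_0$, and by Lemma~\ref{lem:rigid} it equals $\CK_{p_0}$. This is \eqref{eq:WCF}. \qed

\end{document}
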